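\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\rpn}{\mathbb{RP}^{n-1}}
\newcommand{\p}{Pos_{n,2d}}
\newcommand{\sq}{Sq_{n,2d}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle }
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\begin{document}

\title{A Short Proof of the Dimensional Gaps between Nonnegative Polynomials and Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blekherman's theorem on dimensional gaps between corresponding faces of the cone of nonnegative forms and the cone of sums of squares. The main difficulty is to show that prescribing generic zeroes for forms of degree $d$ creates no further zeroes. We do this by counting equations and unknowns: a further zero solves a system of equations whose differential is onto, and the system has too few unknowns. The proof uses only linear algebra and calculus. It applies to an open set of configurations of full measure and gives the exact size of the gap for the largest number of points allowed. We also obtain the inequalities separating the two cones from the Cauchy--Schwarz inequality.
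\end{abstract}
\maketitle

\section{Introduction}

Hilbert proved in 1888 that nonnegative forms which are not sums of squares exist in every even degree and number of variables, apart from binary forms, quadratic forms and ternary quartics \cite{Hilbert}. Reznick recast Hilbert's construction as a comparison of dimensions \cite{Rez}. Blekherman then showed that the comparison succeeds in all of these cases, that it does so generically, and that the difference in dimension can be very large \cite{Ble}. Our purpose is to give a simpler proof of his theorem.

We keep the notation of \cite{Ble}. Thus $P_{n,d}$ is the space of real forms of degree $d$ in $n$ variables, and $\p$ and $\sq$ are the cones of nonnegative forms and of sums of squares in $P_{n,2d}$. Throughout, $n,d\geq 2$ and
$$N=\dim P_{n,d}=\binom{n+d-1}{d}.$$

\subsection{Faces with Prescribed Zeroes.}

We represent points of $\rpn$ by unit vectors, so a configuration of $k\geq 1$ points is an element $S=(s_1,\ldots,s_k)$ of $(\sph)^k$. The members of $\p$ and $\sq$ that vanish on $S$ make up faces $\p(S)$ and $\sq(S)$. A form $q$ is \textit{singular} at $s$ if $\nabla q(s)=0$. We write $I_{1,d}(S)$ for the space of forms of degree $d$ vanishing on $S$, and $I_{2,2d}(S)$ for the space of forms of degree $2d$ singular at all points of $S$. Following \cite{Ble}, we say that $S$ is \textit{$d$-independent} when:
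\begin{align}
&\label{first}\text{The only common zeroes of $I_{1,d}(S)$ on $\sph$ are $\pm s_1,\ldots,\pm s_k$.}\\
&\label{second}\text{For each $i$, the forms in $I_{1,d}(S)$ singular at $s_i$ have codimension $k+n-1$ in $P_{n,d}$.}
\end{align}

If $q(s)=0$ then $\nabla q(s)\in s^{\perp}$ by Euler's identity. So \eqref{second} says that the $k$ evaluations on $S$ and the $n-1$ derivatives at $s_i$ along a basis of $s_i^{\perp}$ are linearly independent functionals on $P_{n,d}$. Equivalently,
\begin{equation}\label{gradients}
\dim I_{1,d}(S)=N-k \quad \text{and} \quad \{\nabla q(s_i) \mid q\in I_{1,d}(S)\}=s_i^{\perp} \quad \text{for all } i.
\end{equation}

\subsection{The Size of the Gaps.}

\begin{theorem}\label{main}
\hspace{1mm}
\begin{enumerate}
\item[(a)] For $k\leq N-n$ the $d$-independent configurations form an open subset of $(\sph)^k$ whose complement has measure zero.
\item[(b)] For every $d$-independent configuration $S$ of $k$ points, $\p(S)$ spans $I_{2,2d}(S)$, and
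$$\dim \p(S)\geq \binom{n+2d-1}{2d}-kn, \qquad \dim \sq(S)\leq \binom{N-k+1}{2}.$$
\item[(c)] The first bound in \textup{(b)} is always an equality. For $k=N-n$ so is the second, and then the dimensions of the two faces differ by exactly
$$Gap_{n,2d}=\binom{n+2d-1}{2d}-n\binom{n+d-1}{d}+\binom{n}{2}.$$
\end{enumerate}
\end{theorem}

The main result of \cite{Ble} consists of (b) together with (a) for a nonempty open set. That almost every configuration is $d$-independent was conjectured there and proved by Blekherman, Iliman and Kubitzke \cite{BIK}. For generic $S$, part (c) is contained in the work of Blekherman, Iliman, Juhnke-Kubitzke and Velasco \cite{BIJV}, which treats arbitrary totally real varieties.

\subsection{Earlier Proofs.}

Part (b) is Hilbert's perturbation argument, which we recall with a full proof in Section \ref{dimsection}. The difficulty is in (a), and we know of three approaches to it.

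In \cite{Ble} and \cite{BIK} one begins with a special configuration of lattice points. One solves an interpolation problem on it, finds a basis of $I_{1,d}(S)$ that factors, determines the common zeroes of this basis and computes the rank of its Jacobian. To pass from the example to generic configurations, \cite{BIK} characterizes $d$-independence by a Hilbert polynomial, using Bertini's theorem. In \cite{BIJV} there is no example; instead the variety is cut down to a curve by repeated use of Bertini's theorem, and Harris's uniform position lemma is applied. Finally, condition \eqref{first} for generic $S$ can be quoted from the generalized trisecant lemma \cite[Proposition 2.6]{CC}, as in \cite[Theorem 2.2]{GKT}; see also \cite{RSW}. This leaves the work to that lemma.

In Section \ref{dset} we prove (a) with no special configuration and no algebraic geometry. An additional zero gives a linear relation among point evaluations, and we regard this relation as $N$ equations in all the points and coefficients at once. The equations have independent differentials unless some nonzero form in $I_{1,d}(S)$ is singular at \textit{two} points of $S$, and for $k=N-n$ this is ruled out by counting monomials. Differentiating a linear combination of points is an old idea: it is the computation behind Terracini's lemma \cite{Ter} and the classical trisecant lemma \cite[Chapter III]{ACGH}. Our observation is that here this computation and the monomial count are all that is needed. We use two standard facts from calculus \cite[Chapters 5 and 6]{Lee}. A nonempty level set of a submersion to $\mathbb{R}^N$ is a submanifold of codimension $N$, and the smooth image of a manifold in a manifold of larger dimension has measure zero.

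In Section \ref{gapsection} we finish the proof. There a product of two forms replaces the appeal to the Alexander--Hirschowitz theorem in \cite{Ble}, and to Zak's results on secant varieties in \cite{BIJV}, for the exact dimension of $\p(S)$. Section \ref{ineqsection}, which is not needed for Theorem \ref{main}, derives the separating inequalities of \cite{Ble}. We first illustrate the count in a small case.

\section{An Example: Six Points in $\mathbb{R}^4$}

Take $n=4$, $d=2$ and $k=6$. If the quadratic forms vanishing on $S$ have an additional zero $x$, then there are numbers $c_i$ with
$$q(x)=c_1q(s_1)+\ldots+c_6q(s_6) \quad \text{for all } q\in P_{4,2}.$$
These are $10$ equations in $18+6+3=27$ unknowns $(S,c,x)$. The quadratic forms singular at two given points form a space of dimension 3, and none of them except zero vanishes at four more generic points. As we will see, this makes the equations independent. The solutions then have dimension $17$, too little to cover the $18$ dimensions of choices for $S$. So almost no $S$ has an additional zero, and the faces have dimensions $35-24=11$ and $\binom{5}{2}=10$.

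For seven points the same count gives $21+7+3-10=21$ dimensions of solutions over $21$ dimensions of configurations, and proves nothing. This is as it should be, because the quadrics through seven generic points pass through an eighth.

\section{The Span of $\p(S)$}\label{dimsection}

The argument of this section goes back to \cite{Hilbert}; compare \cite[Lemma 3.1]{Rez}.

\begin{lemma}\label{span}
If $S$ is $d$-independent then the span of $\p(S)$ is $I_{2,2d}(S)$.
\end{lemma}

\begin{proof}
A zero of a nonnegative form is a minimum, so $\p(S)\subseteq I_{2,2d}(S)$. Conversely, let $f\in I_{2,2d}(S)$, and put $p=\sum q_j^2$ for a basis $\{q_j\}$ of $I_{1,d}(S)$. By \eqref{first} the ratio $f/p$ is a continuous function on $\rpn\setminus S$. For $s\in S$ and small $h\in s^{\perp}$ we have
$$f(s+h)=O(\|h\|^2), \qquad p(s+h)=\sum_j \ip{\nabla q_j(s)}{h}^2+O(\|h\|^3),$$
and the last sum is positive definite on $s^{\perp}$ by \eqref{gradients}. Hence $f/p$ is bounded near each point of $S$. As $\rpn$ is compact, $|f|\leq Cp$ for some $C>0$. Then $f=(Cp+f)-Cp$ is a difference of two members of $\p(S)$.
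\end{proof}

\section{Almost Every Configuration is $d$-independent}\label{dset}

We begin with the largest value $k=N-n$, where we make use of one more condition:
\begin{equation}\label{third}
\text{No nonzero form in $I_{1,d}(S)$ is singular at two points $s_i$, $s_j$ with $i\neq j$.}
\end{equation}

\begin{lemma}\label{monomials}
For $k=N-n$, almost every $S\in(\sph)^k$ satisfies \eqref{second} and \eqref{third}.
\end{lemma}

\begin{proof}
Choose the points independently and uniformly at random. A nonzero form is almost surely nonzero at a random point. So if we require the members of a fixed space of forms to vanish at random points, then almost surely each point lowers the dimension by one, until it reaches zero.

Fix $s_i$ and take linear coordinates in which $s_i=e_1$. A form of degree $d$ is singular at $e_1$ exactly when it omits the $n$ monomials $x_1^{d-1}x_l$. These forms make up a space of dimension $N-n=k$. The other $k-1$ points cut it down to dimension $1=N-(k+n-1)$, which is \eqref{second}.

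If $n=d=2$ then $k=1$ and \eqref{third} is vacuous. Otherwise fix $s_i$ and $s_j$, which are almost surely linearly independent, and take coordinates in which they are $e_1$ and $e_2$. Being singular at $e_2$ as well excludes at least two more monomials, namely $x_2^d$ and either $x_2^{d-1}x_1$ (if $d\geq 3$) or $x_2^{d-1}x_3$ (if $n\geq 3$). This leaves dimension at most $k-2$, and the other $k-2$ points cut it down to zero.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{count}
For $k=N-n$, the configurations that satisfy \eqref{third} but not \eqref{first} have measure zero.
\end{lemma}

\begin{proof}
Let $U\subseteq(\sph)^k$ be the set where \eqref{third} holds. It is open, since \eqref{third} asserts the injectivity of finitely many linear maps that depend continuously on $S$. Let $V\subseteq \mathbb{R}^k$ be the open set of vectors with at least two nonzero entries. Define a smooth map to the dual space of $P_{n,d}$ by
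$$F:U\times V\times \sph\to P_{n,d}^*, \qquad F(S,c,x)(q)=\sum_{i=1}^k c_iq(s_i)-q(x).$$

Suppose that $S\in U$ and that $I_{1,d}(S)$ has a common zero $x\in\sph$ different from all $\pm s_i$. Evaluation at $x$ vanishes on the common kernel of the evaluations at the $s_i$, so it is a linear combination of them, with coefficients $c_i$. It is not a multiple of a single one, because the $d$-th power of a suitable linear form vanishes at $s_i$ and not at $x$. Thus $c\in V$ and $F(S,c,x)=0$. It is therefore enough to show that the projection of $F^{-1}(0)$ to $U$ has measure zero.

We claim that $F$ is a submersion. Let $q\in P_{n,d}$ be annihilated by the image of the differential of $F$ at $(S,c,x)$. Varying $c_i$, and then varying $s_i$ along the sphere, we find for every $i$ that
$$q(s_i)=0 \qquad \text{and} \qquad c_i\ip{\nabla q(s_i)}{v}=0 \quad \text{for all } v\in s_i^{\perp}.$$
The first equation gives $q\in I_{1,d}(S)$ and $\nabla q(s_i)\in s_i^{\perp}$. The second then shows that $q$ is singular at $s_i$ whenever $c_i\neq 0$. There are two such indices, so $q=0$ by \eqref{third}. This proves the claim.

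Consequently $F^{-1}(0)$ is empty or a manifold of dimension
$$k(n-1)+k+(n-1)-N=k(n-1)-1.$$
Since $U$ has dimension $k(n-1)$, the projection has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
By the two lemmas almost every configuration of $N-n$ points is $d$-independent. The same follows for fewer points, because a subconfiguration $S'$ of a $d$-independent $S$ is $d$-independent. Indeed, the linear independence in \eqref{second} is inherited. A common zero of $I_{1,d}(S')\supseteq I_{1,d}(S)$ must be some $\pm s_j$, and $s_j\in S'$ since the evaluations on $S$ are independent.

For openness, let $S$ be $d$-independent. The linear independence in \eqref{second} persists near $S$. Suppose that configurations $S^m\to S$ have additional zeroes $x^m$, which we may assume converge to some $x\in\sph$. The kernel of a surjective linear map varies continuously with the map, so each $q\in I_{1,d}(S)$ is a limit of forms $q^m\in I_{1,d}(S^m)$. Hence $x$ is a common zero of $I_{1,d}(S)$, and after a change of signs $x=s_i$ for some $i$. Along a subsequence the directions of the chords from $s_i^m$ to $x^m$ converge to a unit vector $v\in s_i^{\perp}$. As $q^m$ vanishes at both ends of the chord, Rolle's theorem gives in the limit $\ip{\nabla q(s_i)}{v}=0$ for all $q\in I_{1,d}(S)$. This contradicts \eqref{gradients}.
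\end{proof}

We remark that (a) also gives genericity in the Zariski sense. The exceptional set is semialgebraic by the Tarski--Seidenberg theorem, and a semialgebraic set of measure zero lies in a proper algebraic subset \cite[Chapter 2]{BCR}. To exclude additional complex zeroes too, as \cite{BIK} does, one runs Lemmas \ref{monomials} and \ref{count} in affine charts of $\mathbb{CP}^{n-1}$; the exceptional set is then constructible of measure zero, and so lies in a hypersurface. Neither remark is used below.

\section{The Gaps between $\p(S)$ and $\sq(S)$}\label{gapsection}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
By Lemma \ref{span}, the span of $\p(S)$ is the kernel of the linear map
$$D:P_{n,2d}\to(\mathbb{R}^n)^k, \qquad D(f)=(\nabla f(s_1),\ldots,\nabla f(s_k)).$$
This gives the first bound. A sum of squares vanishes on $S$ exactly when each square does. So the span of $\sq(S)$ is the span of the products $q_iq_j$, $i\leq j$, for a basis $q_1,\ldots,q_{N-k}$ of $I_{1,d}(S)$. This gives the second bound.
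\end{proof}

For $k=N-n$ the two bounds differ by $Gap_{n,2d}$, so the main result of \cite{Ble} is now proved. It takes only a few more lines to see that the bounds are attained.

\begin{proof}[Proof of Theorem \ref{main}\textup{(c)}]
For the first bound we show that $D$ is onto. By \eqref{gradients} there is $L_i\in P_{n,d}$ equal to $1$ at $s_i$ and to $0$ on the rest of $S$. For $q\in I_{1,d}(S)$ the forms $L_iq$ and $L_i^2$ are singular at every $s_j$ with $j\neq i$. At $s_i$ the gradient of $L_iq$ is $\nabla q(s_i)$, which ranges over $s_i^{\perp}$, while the gradient of $L_i^2$ lies outside $s_i^{\perp}$ by Euler's identity. So the image of $D$ contains each of the $k$ copies of $\mathbb{R}^n$.

Now let $k=N-n$. By \eqref{gradients} we can choose the basis $q_1,\ldots,q_n$ so that $q_1,\ldots,q_{n-1}$ have independent gradients at $s_1$ and $q_n$ is singular there. A linear relation among the products has the shape $A(q_1,\ldots,q_{n-1})+q_nq=0$, with $A$ a quadratic form and $q\in I_{1,d}(S)$. Since $q_nq$ vanishes to order at least 3 at $s_1$, the terms of order 2 give $A=0$, and then $q=0$. The $\binom{n+1}{2}$ products are therefore independent.
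\end{proof}

We next record how large the gaps are. For $k\leq N-n$ let $G_{n,2d}(k)$ be the difference between the two bounds in Theorem \ref{main}(b).

\begin{prop}\label{numbers}
We have
$$G_{n,2d}(k)=Gap_{n,2d}-\binom{N-n-k+1}{2}.$$
Moreover, $Gap_{n,2d}$ is the number of monomials of degree $2d$ in $n$ variables with all exponents less than $d$.
\end{prop}

\begin{proof}
For the formula put $m=N-n-k$ and use $\binom{n+m+1}{2}=\binom{n+1}{2}+mn+\binom{m+1}{2}$. Among the monomials of degree $2d$, there are $N$ divisible by a given $x_i^d$, one divisible by a given pair of these powers, and none divisible by three. The second statement follows by inclusion and exclusion.
\end{proof}

Thus $G_{n,2d}(k)$ is largest at $k=N-n$, and it is positive exactly when
$$k>N-n+\frac12-\sqrt{2\,Gap_{n,2d}+\frac14},$$
which is the threshold found in \cite{Ble}. The count of monomials is a case of the description of the gap as a coefficient in the numerator of a Hilbert series \cite[Lemma 3.1]{BSV}. It shows that $Gap_{n,2d}>0$ if and only if $n(d-1)\geq 2d$, that is, precisely outside Hilbert's cases of equality.

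To compare the gap with the whole space, note that
$$\frac{\dim P_{n,2d}}{N}=\prod_{j=1}^{n-1}\frac{2d+j}{d+j}$$
increases with $d$, from $(n+2)(n+3)/12$ at $d=2$ to the limit $2^{n-1}$. Hence $Gap_{n,2d}/\dim P_{n,2d}$ tends to $1$ as $n\to\infty$, uniformly in $d\geq 2$. For fixed $n$ and $d\to\infty$ it tends to $1-n2^{1-n}$. So the assertion in \cite{Ble} that the gaps approach the full dimension requires the number of variables to grow; for fixed $n\geq 3$ they approach a positive fraction of it.

\section{Separating Inequalities}\label{ineqsection}

Let $S$ be any configuration, and let $l_1,\ldots,l_r$ be linear functionals on $P_{n,2d}$ whose common kernel is the span of $\sq(S)$. With $\sigma$ the uniform probability measure on the sphere, put as in \cite{Ble}
$$R_S(p)=\sum_{j=1}^r l_j(p)^2, \qquad M_S(p)=\sum_{i=1}^k p(s_i), \qquad T(p)=\int_{\sph}p\,d\sigma.$$

\begin{theorem}[\cite{Ble}]
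There is $\alpha>0$ such that $R_S(p)\leq \alpha M_S(p)T(p)$ on $\sq$. If $\dim\p(S)>\dim\sq(S)$, then some nonnegative form violates this inequality for every $\alpha$.
\end{theorem}

\begin{proof}
Give $P_{n,d}$ the Euclidean norm $\|g\|^2=T(g^2)$, and write $g=g_0+g_1$ with $g_0\in I_{1,d}(S)$ and $g_1\in I_{1,d}(S)^{\perp}$. Then $M_S(g^2)=M_S(g_1^2)$ is a positive definite quadratic form in $g_1$. Since $l_j(g_0^2)=0$, there are constants $C_1,C_2>0$ such that for all $g$ and $j$
$$|l_j(g^2)|=|l_j(g_1(g+g_0))|\leq C_1\|g_1\|\,\|g\|\leq C_2\sqrt{M_S(g^2)\,T(g^2)}.$$
Summing over the squares in $p\in\sq$ and applying the Cauchy--Schwarz inequality, we get $|l_j(p)|\leq C_2\sqrt{M_S(p)T(p)}$. So we may take $\alpha=rC_2^2$. On the other hand, any $f\in\p(S)$ outside the span of $\sq(S)$ has $M_S(f)=0$ and $R_S(f)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \textit{Geometry of Algebraic Curves, Volume I}, Springer, 1985.

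\bibitem{Ble} G. Blekherman, \textit{Dimensional differences between nonnegative polynomials and sums of squares}, arXiv:0907.1339.

\bibitem{BIJV} G. Blekherman, S. Iliman, M. Juhnke-Kubitzke and M. Velasco, \textit{Gap vectors of real projective varieties}, Adv. Math. 283 (2015); arXiv:1407.0585.

\bibitem{BIK} G. Blekherman, S. Iliman and M. Kubitzke, \textit{Dimensional differences between faces of the cones of nonnegative polynomials and sums of squares}, Int. Math. Res. Not. (2015); arXiv:1305.0642.

\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \textit{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016); arXiv:1308.0751.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CC} L. Chiantini and C. Ciliberto, \textit{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

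\bibitem{GKT} F. Gesmundo, L. Kayser and S. Telen, \textit{Hilbert functions of chopped ideals}, arXiv:2307.02560.

\bibitem{Hilbert} D. Hilbert, \textit{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{Lee} J. M. Lee, \textit{Introduction to Smooth Manifolds}, second edition, Springer, 2013.

\bibitem{RSW} K. Ranestad, A. Seigal and K. Wang, \textit{A real generalized trisecant trichotomy}, arXiv:2409.01356.

\bibitem{Rez} B. Reznick, \textit{On Hilbert's construction of positive polynomials}, arXiv:0707.2156.

\bibitem{Ter} A. Terracini, \textit{Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha dimensione minore dell'ordinario}, Rend. Circ. Mat. Palermo 31 (1911), 392--396.

\end{thebibliography}

\end{document}
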